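\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\DeclareMathOperator{\Aut}{Aut}

\title{Prescribed graphon symmetries via Cayley tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22C05; 22F50; 20B27; 54E45}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Chirvasitu's theorem that the compact groups occurring as graphon automorphism groups are exactly the metrizable ones. The graphon realizing $\bG$ is bipartite, with a copy of $\bG$ on either side and kernel $f(x^{-1}y)$ for a Borel injection $f\colon\bG\to(0,1]$; cancellation in the group forces its automorphisms to be translations. The original proof rests on Melleray's realization of compact metrizable groups as isometry groups. That result is not used here, and is recovered as a consequence.
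\end{abstract}

\maketitle

\section{Introduction}

Large dense graphs are modeled, in the limit, by weighted graphs whose vertices form a probability space \cite[Section~2.1]{ls}.

\begin{Definition}
A \emph{graphon} is a triple $\Gamma=(X,W,\mu)$, where $(X,\mu)$ is a standard probability space and the \emph{kernel} $W\colon X^2\to[0,1]$ is symmetric and measurable.
\end{Definition}

Lov\'asz and Szegedy attach to each graphon a topological group $\Aut(\Gamma)$ and prove it compact \cite[Theorem~10]{ls}. The question of which groups arise has a number of precedents:
\begin{itemize}
\item Finite graphs realize all finite groups, by Frucht's theorem \cite{frucht}.
\item Polish metric spaces realize all Polish groups as isometry groups, by work of Gao and Kechris \cite{gk}.
\item Compact metric spaces similarly realize all compact metrizable groups, by a theorem of Melleray \cite{mell}.
\item For non-trivial $\bG$ the compact space can even be taken to be $\bG\times\{0,1\}$, as a special case of results of Niemiec \cite{niem}.
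\end{itemize}

For graphons the answer is due to Chirvasitu \cite[Theorem~3.5]{chi}. We reprove it as Theorem~\ref{th:main}.

\begin{Theorem*}
For each compact metrizable group $\bG$ there is a graphon $\Gamma$ with $\Aut(\Gamma)\cong\bG$ as topological groups.
\end{Theorem*}

The proof in \cite{chi} equips Melleray's metric space with an invariant measure and takes the distance as a kernel. The work of excluding unwanted symmetries is thus done in \cite{mell}. There one embeds $\bG$ into the isometry group of an invariant metric and covers the complement of $\bG$ by countably many suitable open sets. Each of these is ruled out by adjoining an orbit of Kat\v{e}tov functions to the space, which must then be enlarged to a compact one and given a marker point.

A graphon kernel need not be continuous, let alone satisfy the triangle inequality, and this makes all of those steps unnecessary. A single measurable edge weight can record the entire group element $x^{-1}y$. If an automorphism moves $x$ to $gx$ and $y$ to $hy$ while preserving that weight, then
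\begin{equation*}
(gx)^{-1}(hy)=x^{-1}y,\qquad\text{so that}\qquad g=h.
\end{equation*}
The only analytic tools needed to turn this into a proof are Haar measure and the continuity of translation in $L^1$.

The ingredients have a history. Labeling the pair $(x,y)$ by $x^{-1}y$ gives Cayley's color graph, the starting point of Frucht's argument, and the bipartite arrangement on two copies of a group is that of \emph{Haar graphs} (see, e.g., \cite{ep}). The closest measure-theoretic work is by Vershik and Hab\"ock \cite{vh}, who characterize the \emph{congruence groups} of measurable functions of several variables, each variable being transformed separately. In their language Lemma~\ref{le:transl} essentially computes the congruence group of $(x,y)\mapsto x^{-1}y$, and no priority is claimed for that computation in isolation. The point of this note is that it yields the graphon theorem directly.

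Section~\ref{se:prel} recalls the definitions and Section~\ref{se:main} contains the whole proof. Section~\ref{se:metric} is a supplement, deducing Melleray's theorem from the same construction.

\section{Preliminaries}\label{se:prel}

Compact groups are Hausdorff. Borel probability measures on compact metrizable spaces are tacitly completed, and so give standard probability spaces. A set is \emph{conull} if its complement has measure zero. We use two textbook facts about a compact metrizable group $\bG$.
\begin{itemize}
\item It carries a unique left-invariant Borel probability measure $m$, its \emph{Haar measure}, which is positive on non-empty open sets \cite[Chapter~2]{fol}.
\item \emph{Translation is continuous in $L^1$}: if $\bG$ acts continuously on a compact metrizable space $X$, preserving a Borel probability measure $\mu$, then $g\mapsto u(g^{-1}\,\cdot)$ is a continuous map $\bG\to L^1(X,\mu)$ for each $u\in L^1(X,\mu)$. For continuous $u$ this holds by uniform continuity, and such $u$ are dense.
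\end{itemize}

The following notions are from \cite[Sections~2.3 and~3.1]{ls}.

\begin{Definition}
The \emph{neighborhood distance} of a graphon $(X,W,\mu)$ is
\begin{equation*}
r_W(p,q):=\|W(p,\cdot)-W(q,\cdot)\|_1 .
\end{equation*}
The graphon is \emph{pure} when $r_W$ is a complete metric whose non-empty open sets all have positive measure.
\end{Definition}

\begin{Definition}\label{def:aut}
An \emph{automorphism} of a pure graphon $\Gamma=(X,W,\mu)$ is a measure-preserving bijection $\sigma\colon X\to X$ such that every $p\in X$ satisfies
\begin{equation}\label{eq:aut}
W(\sigma p,\sigma q)=W(p,q)\quad\text{for almost all }q\in X.
\end{equation}
The group $\Aut(\Gamma)$ of automorphisms is topologized by the metric
\begin{equation*}
d(\sigma,\tau):=\sup_{p\in X}r_{W\circ W}(\sigma p,\tau p),
\qquad
(W\circ W)(p,q):=\int_X W(p,s)W(s,q)\,\mathrm{d}\mu(s).
\end{equation*}
The automorphism group of a general graphon is that of its purification.
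\end{Definition}

In \cite{ls} the supremum is taken over the $r_{W\circ W}$-completion of $X$, which gives the same number. Note that $r_{W\circ W}\le r_W$, because $0\le W\le 1$.

\section{Graphons with prescribed symmetries}\label{se:main}

Fix a compact metrizable group $\bG$ and a sequence $(U_n)_{n\ge1}$ of open sets forming a base for its topology. The Borel function
\begin{equation*}
f:=\sum_{n\ge1}3^{-n}\,\mathbf{1}_{U_n}\colon\ \bG\to(0,1]
\end{equation*}
is injective: distinct points are separated by some $U_n$, and the first such term outweighs all later ones combined.

Define $\Gamma_{\bG}:=(X,W,\mu)$ as follows.
\begin{itemize}
\item The space $X:=\bG\times\{0,1\}$ is the union of the two \emph{layers} $X_i:=\bG\times\{i\}$.
\item The measure $\mu$ is $\frac13m$ on $X_0$ and $\frac23m$ on $X_1$.
\item The kernel vanishes on pairs of points in the same layer, and otherwise
\begin{equation*}
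W\bigl((x,0),(y,1)\bigr)=W\bigl((y,1),(x,0)\bigr):=f\bigl(x^{-1}y\bigr)>0 .
\end{equation*}
\end{itemize}
The \emph{translations} $g(x,i):=(gx,i)$ preserve $\mu$ and $W$, and give a continuous action of $\bG$ that is free and transitive on each layer. Since $f$ is injective, $f(x^{-1}g^{-1}hy)=f(x^{-1}y)$ only when $g=h$. Thus, for $p$ and $q$ in opposite layers and $g,h\in\bG$,
\begin{equation}\label{eq:key}
W(gp,hq)=W(p,q)\iff g=h .
\end{equation}

\begin{Lemma}\label{le:pure}
The graphon $\Gamma_{\bG}$ is pure, and $r_W$ induces the product topology on $X$.
\end{Lemma}

\begin{proof}
Consider the map $p\mapsto W(p,\cdot)$ from $X$ to $L^1(X,\mu)$. It is continuous, because $W(gp,\cdot)=W(p,g^{-1}\,\cdot)$ and translation is continuous in $L^1$.

It is also injective. The function $W(p,\cdot)$ is positive exactly on the layer opposite $p$, so two points with the same image share a layer and can be written as $p$ and $gp$. Then $W(gp,q)=W(p,q)$ for some $q$ in the other layer, and $g=1$ by~\eqref{eq:key}.

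As $X$ is compact, the map is a homeomorphism onto its image. So $r_W$ is a metric inducing the product topology. It is complete by compactness, and non-empty open sets have positive measure because this is so for $m$.
\end{proof}

\begin{Lemma}\label{le:transl}
If a measure-preserving map $\sigma\colon X\to X$ satisfies \eqref{eq:aut} for all $p$ in a conull set $Y\subseteq X$, then it agrees with a translation everywhere on $Y$.
\end{Lemma}

\begin{proof}
Let $p\in Y\cap X_i$, and say $\sigma p\in X_j$. The functions $W(p,\cdot)$ and $W(\sigma p,\sigma\,\cdot)$ agree almost everywhere, and are positive exactly on $X_{1-i}$ and $\sigma^{-1}(X_{1-j})$ respectively. The two layers have different masses, so $i=j$. We can therefore write
\begin{equation*}
\sigma p=\gamma(p)\,p,\qquad p\in Y,
\end{equation*}
for a function $\gamma\colon Y\to\bG$. By \eqref{eq:key}, the hypothesis now gives
\begin{equation}\label{eq:const}
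\forall p\in Y,\qquad \gamma(q)=\gamma(p)\quad\text{for almost all $q$ in the layer opposite $p$}.
\end{equation}
Applied to one point of $Y\cap X_0$, this shows that $\gamma$ equals a constant $g$ almost everywhere on $X_1$. Then \eqref{eq:const} forces $\gamma(p)=g$ for \emph{every} $p\in Y\cap X_0$, and hence in turn for every $p\in Y\cap X_1$.
\end{proof}

\begin{Theorem}\label{th:main}
The compact groups isomorphic, as topological groups, to automorphism groups of graphons are precisely the metrizable ones. Specifically, translation gives an isomorphism $\bG\cong\Aut(\Gamma_{\bG})$ for every compact metrizable $\bG$.
\end{Theorem}

\begin{proof}
Metrizability is necessary, since the topology of $\Aut(\Gamma)$ is defined by a metric.

Conversely, let $\bG$ be compact metrizable. By Lemma~\ref{le:pure}, Definition~\ref{def:aut} applies to $\Gamma_{\bG}$ as it stands. Sending $g$ to the translation $\lambda_g\colon p\mapsto gp$ defines a morphism $\bG\to\Aut(\Gamma_{\bG})$, which is
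\begin{itemize}
\item injective, because the action is free;
\item surjective, by Lemma~\ref{le:transl} with $Y=X$;
\item and continuous, because the action map $\bG\times X\to(X,r_W)$ is continuous on a compact space, hence uniformly so, and therefore
\begin{equation*}
d(\lambda_g,\lambda_h)\le\sup_{p\in X}r_W(gp,hp)\longrightarrow0\quad\text{as }h\to g.
\end{equation*}
\end{itemize}
A continuous bijection from a compact space to a metric space is a homeomorphism.
\end{proof}

\begin{Remark}
The second layer is what reconciles the injectivity of $f$ with the symmetry of $W$. On a single copy of $\bG$, a symmetric kernel $f(x^{-1}y)$ would require $f(z)=f(z^{-1})$.
\end{Remark}

\subsection{Automorphisms modulo null sets}

A second definition of the automorphism group is given in \cite[Definition~3.7]{chi}, and compared with the first in \cite[Corollary~3.10]{chi}. The proof above covers it too, with no appeal to that comparison.

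\begin{Definition}\label{def:mod0}
Let $\widetilde{\Aut}(\Gamma)$ be the group of automorphisms $\sigma$ of $(X,\mu)$, taken modulo null sets, with $W(\sigma p,\sigma q)=W(p,q)$ for almost all pairs $(p,q)$. It carries the (metrizable) \emph{weak topology}, in which $\sigma_n\to\sigma$ means $\mu(\sigma_nA\mathbin{\triangle}\sigma A)\to0$ for all measurable $A$. The \emph{mod-$0$ automorphism group} of $\Gamma$ is the quotient of $\widetilde{\Aut}(\Gamma)$ by the closed normal subgroup of those $\sigma$ with $W(\sigma p,q)=W(p,q)$ for almost all $(p,q)$.
\end{Definition}

\begin{Proposition}\label{pr:mod0}
Translation identifies $\bG$ with $\widetilde{\Aut}(\Gamma_{\bG})$, and Theorem~\ref{th:main} also holds for mod-$0$ automorphism groups.
\end{Proposition}

\begin{proof}
By Fubini's theorem, an element of $\widetilde{\Aut}(\Gamma_{\bG})$ satisfies \eqref{eq:aut} for $p$ in a conull set, so it is the class of a translation by Lemma~\ref{le:transl}. The surjection $\bG\to\widetilde{\Aut}(\Gamma_{\bG})$ is injective because the action is free, and continuous by the $L^1$-continuity of translation applied to indicator functions. By compactness it is an isomorphism of topological groups. The subgroup to be factored out is trivial, by \eqref{eq:key} with $h=1$.

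As for necessity, the quotient of a metrizable group by a closed normal subgroup is metrizable.
\end{proof}

\section{Isometry groups}\label{se:metric}

The kernel of $\Gamma_{\bG}$ is only Borel, whereas the one used in \cite{chi} is a metric. The theorem does not call for such regularity, but it can be added afterwards. Smoothing a kernel by taking operator powers is a standard device (witness $W\circ W$ above); we use an \emph{odd} power, since it creates no new symmetries.

Keep the notation of Section~\ref{se:main}, and let $T$ be the compact self-adjoint operator on $L^2(X,\mu)$ with kernel $W$. Its cube has kernel
\begin{equation*}
V(p,q):=\int_{X^2}W(p,s)W(s,t)W(t,q)\,\mathrm{d}\mu(s)\,\mathrm{d}\mu(t)\in[0,1].
\end{equation*}
This function is symmetric and translation-invariant, vanishes on pairs of points in the same layer, and satisfies
\begin{equation}\label{eq:lip}
|V(p,q)-V(p',q)|\le r_W(p,p').
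\end{equation}

\begin{Lemma}\label{le:cube}
A homeomorphism $\sigma$ of $X$ preserving $\mu$ and $V$ is a translation.
\end{Lemma}

\begin{proof}
The unitary operator $u\mapsto u\circ\sigma$ commutes with $T^3$. By the spectral theorem $T$ and $T^3$ have the same eigenspaces, whose span is dense, so it commutes with $T$ as well. This means that $\sigma$ preserves $W$ almost everywhere. By Proposition~\ref{pr:mod0} it agrees with a translation on a conull, hence dense, set, and so everywhere.
\end{proof}

We can now recover the theorem of Melleray \cite{mell}, in the two-orbit form due to Niemiec \cite{niem}.

\begin{Corollary}\label{cor:mell}
If $\bG$ is a non-trivial compact metrizable group, then $X=\bG\times\{0,1\}$ has a compatible metric $D$ whose isometries are precisely the translations.
\end{Corollary}

\begin{proof}
The layers have $r_W$-diameters $\delta_0,\delta_1\in(0,1]$. Choose $c_0,c_1\in[1,2]$ with $c_0\delta_0\ne c_1\delta_1$, and set
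\begin{equation*}
D(p,q):=
\begin{cases}
c_i\,r_W(p,q)&\text{if }p,q\in X_i,\\
3+V(p,q)&\text{if $p$ and $q$ are in opposite layers}.
\end{cases}
\end{equation*}
For $p,p'$ in one layer and $q$ in the other, \eqref{eq:lip} gives
\begin{equation*}
|D(p,q)-D(p',q)|\le D(p,p')\le 2\le D(p,q)+D(p',q).
\end{equation*}
So $D$ is a metric, and it induces the topology of $X$ by Lemma~\ref{le:pure}. Its isometry group $\bH$ is compact metrizable by the Arzel\`a--Ascoli theorem, and contains the translations. By Lemma~\ref{le:cube} it remains to check two things.
\begin{itemize}
\item \emph{$\bH$ preserves $V$.} Two points share a layer exactly when their distance is at most $2$, and the layers have different $D$-diameters. So $\bH$ preserves each layer, and hence also $V$.
\item \emph{$\bH$ preserves $\mu$.} Pushing the Haar measure of $\bH$ forward along $\sigma\mapsto\sigma(1,i)$ gives an $\bH$-invariant probability measure on $X_i\cong\bG$. Being translation-invariant, it equals $m$.\qedhere
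\end{itemize}
\end{proof}

\end{document}
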